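\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of an inverse theorem for $C_q\rtimes_s C_m$]{A short proof of the inverse Davenport theorem for $C_q\rtimes_s C_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D60 (primary), 11B75 and 11P70 (secondary)}
\keywords{Davenport constant, inverse zero-sum problem, metacyclic group}

\begin{document}

\begin{abstract}
Let $q$ be a prime and let $s$ have order $m\ge 2$ modulo $q$. J. Bass proved that a sequence in $C_q\rtimes_s C_m$ without product-$1$ subsequences has at most $m+q-2$ terms, and F. E. Brochero Mart\'{\i}nez and S. Ribas determined the sequences that attain this bound. We give a short proof of their theorem. It handles all admissible $m$ and $q$ at once, and the only result it quotes is the Cauchy--Davenport inequality.
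\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite multiplicative group. {\em Zero-sum problems} ask when some terms of a sequence in $G$ can be multiplied, in a suitable order, to give $1$. The classical example is the theorem of Erd\H os, Ginzburg and Ziv \cite{EGZ}, by which any $2n-1$ terms in the cyclic group $C_n$ include $n$ terms with product $1$. The abelian theory is surveyed in \cite{GaGe}.

The {\em Davenport constant} $D(G)$ is the least length that forces a sequence in $G$ to have a non-empty subsequence with product $1$ in some order. Its known values include:
\begin{itemize}
\item $D(C_n)=n$;
\item $D(C_m\times C_n)=m+n-1$ for $m\mid n$ (J. Olson \cite{Ols});
\item $D(C_q\rtimes_s C_m)=m+q-1$ for $q$ prime and $\ord_q(s)=m\ge2$ (J. Bass \cite{Bas}; M. Brescia \cite{Bre} has recently removed the hypothesis that $q$ is prime).
\end{itemize}
Here
$$C_q\rtimes_s C_m=\langle x,y \mid x^m=y^q=1,\ yx=xy^s\rangle .$$

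The corresponding {\em inverse problem} is to describe the sequences of length $D(G)-1$ that have no product-$1$ subsequence. For cyclic groups the answer is well known, and we recall its proof in Section \ref{aux}.

\begin{theorem}\label{cyclic}
Let $n\ge2$. A sequence in $C_n$ that has at least $n-1$ terms and is free of product-$1$ subsequences consists of exactly $n-1$ copies of one generator.
\end{theorem}

The purpose of this note is to give a simple proof of the metacyclic analogue.

\begin{theorem}[{Brochero Mart\'{\i}nez and Ribas \cite[Theorem 1.2]{BrRi}}]\label{main}
Suppose that $q$ is prime, $\ord_q(s)=m\ge2$ and $(m,q)\ne(2,3)$. For a sequence $S$ of length $m+q-2$ in $C_q\rtimes_s C_m$, the following are equivalent:
\begin{enumerate}[(i)]
\item $S$ is free of product-$1$ subsequences;
\item up to the order of its terms,
$$S=(\underbrace{y^t,\dots,y^t}_{q-1\text{ times}},\,x^iy^{\nu_1},\dots,x^iy^{\nu_{m-1}}),$$
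where $1\le t\le q-1$, $1\le i\le m-1$, $\gcd(i,m)=1$ and $0\le\nu_1,\dots,\nu_{m-1}\le q-1$.
\end{enumerate}
\end{theorem}

The difficulty lies in excluding sequences with many terms in one coset $x^i\langle y\rangle\ne\langle y\rangle$. For this, the proof in \cite{BrRi} uses Vosper's theorem, an estimate for the number of solutions of $az^2-bw^4\equiv c\pmod q$, a division into cases according to $(q-1)/m$ and $q \bmod 4$, and separate computations for $q=5$.

The closest argument to ours is due to Y. Qu and Y. Li \cite[Theorem 1.1]{QuLi}, whose family of groups includes $C_q\rtimes_s C_m$ when $m$ is prime. They dispose of the terms in $\langle y\rangle$ by an insertion argument, and reduce the problem to counting the products of $m$ out of $2m-1$ terms of one coset. They count these by examining equality in Kneser's theorem \cite[Lemma 4.1]{QuLi}. That examination needs $m\nmid4$, and they treat $m=2$ separately. In 2026, Wang and Zhao solved the inverse problem for all groups $C_n\rtimes_s C_m$ in which $s$ has order $m$ modulo every prime divisor of $n$. We have not seen their proof, and quote the result from \cite[Section 1]{Qu}.

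We keep the cyclic shifts of \cite{Bas}, the exchange of terms of \cite{BrRi}, and the reduction to $2m-1$ terms of \cite{QuLi}. The new step is in Section \ref{coset}: we split the $2m-1$ terms into $m-2$ pairs and one triple, and let the triple supply two adjacent factors, in either order. This gives the required count directly, for every $m$. No case of equality in an addition theorem has to be studied, and the insertion argument is not needed either.

\section{Notation}

From now on $q$ is prime, $\ord_q(s)=m\ge2$ and $G=C_q\rtimes_s C_m$. In particular, $m$ divides $q-1$. Let $H=\langle y\rangle$ and $N_i=x^iH$. The subgroup $H$ is normal, $G/H\simeq C_m$, and
\begin{equation}\label{conj}
w^{-1}y^ew=y^{es^k}\qquad\text{for } w\in N_k,\ e\in\Z_q .
\end{equation}

A sequence is {\em free of product-$1$ subsequences}, or simply {\em free}, if no non-empty subsequence has product $1$ in any order. For sequences $T$ and $U$ in $G$:
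\begin{itemize}
\item $|T|$ is the number of terms of $T$, and $TU$ is the concatenation of $T$ and $U$;
\item $TU^{-1}$ is what remains of $T$ when a subsequence $U$ is deleted;
\item $E(T)$ is the set of all $e\in\Z_q$ such that $y^e$ is the product, in some order, of a non-empty subsequence of $T$;
\item $T$ is a {\em block} if the product of its terms lies in $H$. The empty sequence is a block.
\end{itemize}
Thus $T$ is free exactly when $0\notin E(T)$, and in that case $|E(T)|\le q-1$. Since $G/H$ is abelian, being a block does not depend on the order of the terms, and deleting a block from a block leaves a block.

\section{Auxiliary results}\label{aux}

The results of this section are known. We prove all but the following one.

\begin{theorem}[{Cauchy--Davenport inequality \cite[pp.~44--45]{Nat}}]
If $q$ is prime and $X_1,\dots,X_k$ are non-empty subsets of $\Z_q$, then
$$|X_1+\dots+X_k|\ge\min\{q,\ |X_1|+\dots+|X_k|-k+1\}.$$
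\end{theorem}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $(g_1,\dots,g_l)$ be free, with $l\ge n-1$. The $l+1$ products $1,\ g_1,\ g_1g_2,\ \dots,\ g_1\cdots g_l$ are distinct, so $l=n-1$ and they list all of $C_n$. If $l\ge2$, interchanging $g_1$ and $g_2$ gives another list of $C_n$, which can differ from the first only in its second entry. Hence $g_1=g_2$. Any two terms may be placed first, so all the terms are equal, and their common value generates $C_n$.
\end{proof}

The first lemma says that $|E|$ is superadditive on free sequences (compare \cite[Lemma 2.8]{QuLi}).

\begin{lemma}\label{add}
If $TU$ is free, then $|E(TU)|\ge|E(T)|+|E(U)|$.
\end{lemma}

\begin{proof}
We may assume that $E(T)\neq\varnothing$. The sum-set $E(T)+(E(U)\cup\{0\})$ is contained in $E(TU)$, so it is not all of $\Z_q$. Since $0\notin E(U)$, the Cauchy--Davenport inequality shows that it has at least $|E(T)|+|E(U)|$ elements.
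\end{proof}

The second is the cyclic shift argument of Bass \cite[Lemma 14]{Bas}, in a form close to \cite[Lemmas 2.8 and 2.9]{Bre}.

\begin{lemma}\label{block}
If $B$ is a free block, then $|E(B)|\ge|B|$.
\end{lemma}

\begin{proof}
Every block splits into minimal non-empty blocks, so by Lemma \ref{add} we may assume that $B=(g_1,\dots,g_l)$ is one of these. Write $g_1\cdots g_l=y^e$, where $e\ne0$. By minimality, the products $w_j=g_1\cdots g_j$ with $0\le j\le l-1$ lie in distinct cosets of $H$. As $\ord_q(s)=m$, it follows from \eqref{conj} that
$$g_{j+1}\cdots g_l\,g_1\cdots g_j=w_j^{-1}y^ew_j\qquad(0\le j\le l-1)$$
are $l$ distinct elements of $H$.
\end{proof}

\section{Sequences in a single coset}\label{coset}

The next observation is the only place where we need $(m,q)\ne(2,3)$, a condition equivalent to $q\ne3$.

\begin{lemma}\label{triple}
Let $q\ne3$, let $a,b,c\in\Z_q$ be distinct, and let $r\in\Z_q\setminus\{1\}$. Then the set
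$$X=\{u+rv \mid u,v\in\{a,b,c\},\ u\ne v\}$$
has at least three elements.
\end{lemma}

\begin{proof}
Since $(u+rv)-(v+ru)=(1-r)(u-v)$, the three non-zero residues
$$(1-r)(a-b),\qquad(1-r)(b-c),\qquad(1-r)(c-a)$$
are differences of elements of $X$. If $|X|\le2$, they all lie in $\{d,-d\}$ for some $d\ne0$, so their sum is $\pm d$ or $\pm3d$. But their sum is $0$, which is impossible for $q\ne3$.
\end{proof}

We combine this with the pairing of sorted residues familiar from the proof of the Erd\H os--Ginzburg--Ziv theorem.

\begin{proposition}\label{gain}
Let $q\ne3$ and $1\le i\le m-1$. If $U$ is a free sequence of $2m-1$ terms of $N_i$, then $|E(U)|\ge m+1$.
\end{proposition}

\begin{proof}
Put $r=s^i\in\Z_q$, so that $r\ne1$ and $r^m=1$. By \eqref{conj},
\begin{equation}\label{product}
(x^iy^{b_{m-1}})\cdots(x^iy^{b_1})(x^iy^{b_0})=y^{b_0+rb_1+\dots+r^{m-1}b_{m-1}}.
\end{equation}
As $1+r+\dots+r^{m-1}=0$, no element occurs $m$ times in $U$. Write the terms of $U$ as $x^iy^{a_j}$, where $0\le a_1\le\dots\le a_{2m-1}\le q-1$. Then $a_j<a_{j+m-1}$ for $1\le j\le m$. Hence the exponents split into the triple $a_1<a_m<a_{2m-1}$ and the $m-2$ two-element sets
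$$P_j=\{a_j,a_{j+m-1}\},\qquad 2\le j\le m-1$$
(there are none if $m=2$). In \eqref{product}, let $b_0$ and $b_1$ be any two different members of the triple, and let $b_j\in P_j$ for $j\ge2$. No term of $U$ is used twice, so
$$E(U)\supseteq X+r^2P_2+\dots+r^{m-1}P_{m-1},$$
where $X$ is the set that Lemma \ref{triple} attaches to the triple. By the Cauchy--Davenport inequality,
$$|E(U)|\ge\min\{q,\ 3+(m-2)\}=m+1,$$
as claimed.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume (ii). A non-empty subsequence with $k$ terms outside $H$ has all its products in $x^{ik}H$. For $1\le k\le m-1$ this coset is not $H$. For $k=0$ the product is $y^{tl}$ with $1\le l\le q-1$, which is not $1$. This proves (i).

Assume (i). Let $B$ be a longest block among the subsequences of $S$, and let $C=SB^{-1}$. By Lemma \ref{block} we have $|B|\le|E(B)|\le q-1$, so $|C|\ge m-1$. By the choice of $B$, the sequence $C$ contains no non-empty block, that is, its image in $G/H\simeq C_m$ is free. Theorem \ref{cyclic} now shows that $C$ consists of exactly $m-1$ terms of one coset $N_i$, where $1\le i\le m-1$ and $\gcd(i,m)=1$. In particular, $|B|=q-1$.

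A term of $B$ outside $H$ lies in $x^{ik}H$ for some $1\le k\le m-1$. Exchanging it for $k$ terms of $C$ produces a block of length $|B|+k-1$, so $k=1$. Thus every term of $B$ lies in $H$ or in $N_i$. Since $B$ is a block and $\gcd(i,m)=1$, the number of its terms in $N_i$ is a multiple of $m$.

Suppose that this number is positive, and let $A$ consist of $m$ of these terms. Then $AC$ is a sequence of $2m-1$ terms of $N_i$, and the rest of $S$ is the block $BA^{-1}$, of length $q-1-m$. Lemma \ref{add}, Proposition \ref{gain} and Lemma \ref{block} give
$$|E(S)|\ge|E(AC)|+|E(BA^{-1})|\ge(m+1)+(q-1-m)=q,$$
contradicting $0\notin E(S)$.

Therefore $B$ is a free sequence of $q-1$ terms of $H\simeq C_q$. By Theorem \ref{cyclic} it consists of $q-1$ copies of some $y^t\ne1$, and $S=BC$ has the form (ii). \qed

\begin{remark}
The brevity of the proof does not depend on $q$ being prime. Replace $q$ by an integer $n>1$ such that $s$ has order $m$ modulo every prime divisor of $n$, and assume that $3\nmid n$, which is automatic for $m\ge3$. Then $3$ and the numbers $s^k-1$ with $1\le k\le m-1$ are units modulo $n$, so only the two uses of the Cauchy--Davenport inequality have to be changed.

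In Lemma \ref{add}, apply to $Y=E(T)\cup\{0\}$ and $Z=E(U)\cup\{0\}$ the Kemperman--Scherk theorem \cite{Kem}: if $Y,Z\subseteq\Z_n$ contain $0$ and $0+0$ is the only representation of $0$ in $Y+Z$, then $|Y+Z|\ge|Y|+|Z|-1$. In Proposition \ref{gain}, note that adding a two-element set enlarges a non-empty subset of $\Z_n$, unless that subset is a union of cosets of a non-trivial subgroup. In the latter case it already has more than $m$ elements, because every prime divisor of $n$ exceeds $m$. Hence Theorem \ref{main} holds for these groups $C_n\rtimes_s C_m$, with $\gcd(t,n)=1$ in (ii). They are the groups considered by Wang and Zhao, except for the dihedral groups with $3\mid n$.
\end{remark}

\end{document}
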